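\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\renewcommand*{\bar}{\overline}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[$p$-adic hypergeometric formulas for the trace of Frobenius]{The complete list of $p$-adic hypergeometric formulas\\ for the trace of Frobenius of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McCarthy expressed the trace of Frobenius of an elliptic curve over $\F_p$, for $p>3$ and $j\neq0,1728$, as a value of his $p$-adic hypergeometric function ${}_nG_n$ at a rational function of $j$.
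We give a $p$-adic gamma function formula that holds for every Weierstrass equation over every finite field.
We then determine all formulas of McCarthy's type, of any given complexity, over all sufficiently large finite fields.
In characteristic $2$ and $3$ there are none.
In other characteristics there are five, up to elementary symmetries: McCarthy's, two that hold exactly when $q\equiv1\pmod4$, and two that hold exactly when $q\equiv1\pmod3$.
In particular, McCarthy's formula is essentially the only one that holds for almost all primes.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $\F_q$ be the finite field with $q=p^r$ elements, and let
\begin{equation}\label{W}
E:\ y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6
\end{equation}
be a Weierstrass equation over $\F_q$, with the usual invariants $c_4$, $c_6$ and $j$ (see \cite{Si}). Put
$$a_q(E):=q+1-\#E(\F_q).$$
For nonsingular $E$ this is the trace of Frobenius. Singular equations are also of interest, since they give the bad Euler factors of elliptic curves over number fields.

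McCarthy \cite{McC} evaluated $a_p(E)$ by means of a function built from Morita's $p$-adic gamma function $\Gamma_p$. We recall it in a compact notation.
Let $\omega$ be the Teichm\"uller character of $\F_q$, let $\bar\omega$ be its inverse, and for odd $p$ let $\phi$ be the quadratic character. Write $\langle y\rangle=y-\lfloor y\rfloor$. Fix a compatible system of rational powers of $-p$ in $\bar\Q_p$. For $y\in\Z_{(p)}:=\Q\cap\Z_p$ and $m\in\Z$, set
$$\gamma_q(y):=\prod_{k=0}^{r-1}(-p)^{\langle p^ky\rangle}\,\Gamma_p\bigl(\langle p^ky\rangle\bigr),\qquad x_m:=\frac{m}{q-1}.$$

\begin{defi}[{\cite[Definitions 1.1 and 5.1]{McC}}]
Let $\alpha$ and $\beta$ be multisets of $n\geq1$ elements of $\Z_{(p)}/\Z$. Put
$$C_m=C_m(\alpha;\beta):=\omega(-1)^{mn}\prod_{a\in\alpha}\frac{\gamma_q(a-x_m)}{\gamma_q(a)}\prod_{b\in\beta}\frac{\gamma_q(x_m-b)}{\gamma_q(-b)},$$
and for $t\in\F_q^*$ put
$${}_nG_n[\alpha;\beta\mid t]_q:=\frac{-1}{q-1}\sum_{m=0}^{q-2}C_m\,\bar\omega^m(t).$$
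\end{defi}

The exponents of $-p$ in $C_m$ add up to an integer, so $C_m\in\Q_p^*$. We allow $p=2$, and we usually write just $G[\alpha;\beta\mid t]$. The main result of \cite{McC} is that
\begin{equation}\label{McC}
a_p(E)=\phi(-6c_6)\cdot p\cdot{}_2G_2\bigl[\tfrac14,\tfrac34;\tfrac13,\tfrac23\bigm|1-\tfrac{1728}{j}\bigr]_p
\end{equation}
for $p>3$ and $j\neq0,1728$. Barman and Saikia \cite{BS2} observed that it also holds over $\F_q$.

We first remove all of the hypotheses. Define
$$\lambda(0)=1,\qquad \lambda(m)=\frac{\gamma_q(x_m)}{1-q}\quad(0<m<q-1),\qquad\lambda(q-1)=\frac{q}{1-q}.$$
For $\mathbf m=(m_1,m_2,m_3,m_4,m_6)\in\{0,\dots,q-1\}^5$ put
$$\mu=m_3+m_4+2m_6,\qquad \nu=-(m_1+m_2+2m_3+2m_4+3m_6).$$
With congruences taken modulo $q-1$, let $\mathcal M$ be the set of $\mathbf m$ such that
$$\textstyle\sum_i i\,m_i\equiv0,\qquad \mu\not\equiv0\ \text{ if }m_1=m_2=m_4=0,\qquad \nu\not\equiv0\ \text{ if }m_1=m_3=0.$$

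\begin{theorem}\label{thm_all}
For every prime power $q$ and every equation \eqref{W} over $\F_q$, singular or not,
$$a_q(E)=\frac{1-q}{q}\sum_{\mathbf m\in\mathcal M}\omega(-1)^{\nu}\,\gamma_q(x_\mu)\,\gamma_q(x_\nu)\prod_i\lambda(m_i)\,\omega(a_i)^{m_i},$$
where $\omega(0)=0$ and $0^0=1$.
\end{theorem}

The proof uses a classical expansion of the additive character, as in Ax \cite{Ax}. A more delicate question, and our main subject, is when a single value of ${}_nG_n$ suffices. There are five basic cases.

\begin{theorem}\label{thm_five}
Let $p>3$ and let $E/\F_q$ be an elliptic curve with $j\neq0,1728$. For each row of the following table whose condition is satisfied,
$$a_q(E)=\eta\cdot{}_2G_2[\alpha_0;\beta_0\mid T_0]_q.$$
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c}
 &\alpha_0&\beta_0&T_0&\eta&\textup{condition}\\ \hline
1&\frac14,\frac34&\frac13,\frac23&1-1728/j&q\,\phi(-6c_6)&\textup{none}\\
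2&\frac1{12},\frac5{12}&0,0&j/1728&\omega(c_4)^{(q-1)/4}&4\mid q-1\\
3&\frac7{12},\frac{11}{12}&0,0&j/1728&\omega(c_4)^{-(q-1)/4}&4\mid q-1\\
4&\frac1{12},\frac7{12}&0,0&1-j/1728&\omega(-c_6)^{(q-1)/6}&3\mid q-1\\
5&\frac5{12},\frac{11}{12}&0,0&1-j/1728&\omega(-c_6)^{-(q-1)/6}&3\mid q-1
\end{array}$$
\end{theorem}

Row 1 is \eqref{McC}. For $q\equiv1\pmod{12}$, the other rows are the formula of Fuselier \cite{F} and Lennon \cite{L} and its images under Greene's transformations \cite{G}. To our knowledge the cases $q\equiv5,7\pmod{12}$ are new. Indeed, the function in row 2 is set aside in \cite[\S3]{McC} as behaving poorly for $p\not\equiv1\pmod{12}$.

Reindexing the sum that defines ${}_nG_n$ produces further formulas. For $d\geq1$, let $[d]^{-1}\alpha$ be the preimage of the multiset $\alpha$ under multiplication by $d$ on $\Z_{(p)}/\Z$. Call $(-\beta;-\alpha;1/T)$ the \emph{inverse} of a triple $(\alpha;\beta;T)$.

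\begin{defi}
A triple $(\alpha;\beta;T)$ is \emph{admissible} for $q$ if it or its inverse equals
\begin{equation}\label{adm}
\bigl([d]^{-1}(\alpha_0+\sigma);\ [d]^{-1}(\beta_0+\sigma);\ T_0^{\,d}\bigr),
\end{equation}
where $(\alpha_0;\beta_0;T_0)$ is a row of the table whose condition holds, $(q-1)\sigma\in\Z$, and $\gcd(d,q-1)=1$.
\end{defi}

Our main result is that nothing else occurs. As usual, we take the multisets $\alpha$ and $\beta$ to be disjoint.

\begin{theorem}\label{thm_main}
Let $p>3$, let $\alpha,\beta$ be disjoint, and let $T\in\F_q(j)$ be nonconstant. Consider identities
\begin{equation}\label{shape}
a_q(E)=c\cdot\phi(c_6)\,\chi(R(j))\cdot{}_nG_n[\alpha;\beta\mid T(j)]_q,
\end{equation}
where $c\in\bar\Q_p$, $R\in\F_q(j)$, and $\chi$ is a character of $\F_q^*$.
\begin{enumerate}
\item[(a)] If $(\alpha;\beta;T)$ is admissible, then such an identity holds for all elliptic curves $E/\F_q$ with $j\neq0,1728$.
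\item[(b)] For each $D$ there is a $q_0(D)$ with the following property. Suppose that $q>q_0(D)$, and that $n$, the denominators of the parameters, the order of $\chi$, and the degrees of $R$ and $T$ are at most $D$. If \eqref{shape} holds for all $E/\F_q$ with $j$ outside a set of at most $D$ elements, then $(\alpha;\beta;T)$ is admissible.
\end{enumerate}
\end{theorem}

So the congruence conditions in Theorem \ref{thm_five} are sharp. For example, for large $q\equiv3\pmod4$, no choice of constant, argument and twist of bounded complexity makes the parameters $\frac1{12},\frac5{12};0,0$ work. The condition $p>3$ is also sharp, even if we allow an arbitrary twist.

\begin{theorem}\label{thm_23}
Let $p\in\{2,3\}$ and let $q$ be large in terms of $D$. Let $\alpha,\beta$ be disjoint and let $T\in\F_q(j)$ be nonconstant, with $n$, the denominators, and $\deg T$ at most $D$. Then there is no identity
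\begin{equation}\label{weak}
a_q(E)=c\cdot\epsilon(E)\cdot{}_nG_n[\alpha;\beta\mid T(j)]_q,
\end{equation}
with $c\in\bar\Q_p$ and with roots of unity $\epsilon(E)$ of order at most $D$, valid for all $E/\F_q$ with $j$ outside a set of at most $D$ elements.
\end{theorem}

\begin{cor}\label{cor}
Fix disjoint multisets $\alpha,\beta$ of $n$ elements of $\Q/\Z$ and a nonconstant $T\in\Q(j)$. Suppose that for all but finitely many primes $p$ an identity \eqref{shape} holds over $\F_p$, where the order of $\chi$, the degree of $R$ and the number of excluded $j$ are bounded independently of $p$. Then, up to inversion, $T=1-1728/j$, $\alpha=\{\frac14,\frac34\}$, and $\beta=\{\frac13,\frac23\}$ or $\{\frac16,\frac56\}$.
\end{cor}

The second possibility is \eqref{McC} with all parameters shifted by $\frac12$.

Many formulas are known for special families of elliptic curves; see \cite{BK,BS1,MS,SB}. Sulakashna and Barman \cite{SB} noted the lack of formulas with $n\geq3$ valid for almost all primes, and found some for sums of traces and for particular curves. By Corollary \ref{cor} there is none for the general curve.

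Call $\alpha$ \emph{$q$-stable} if $q\alpha=\alpha$. For $q$-stable parameters ${}_nG_n$ is a character sum, and the geometric theory applies to it \cite{K,BCM,Be,GPR}. For other parameters we know no cohomological interpretation, and it is not even clear that the values are algebraic (see \cite{Be}). These parameters are the main difficulty in Theorem \ref{thm_main}(b). We handle them by a valuation argument when $p$ is fixed (Proposition \ref{prop_stable}), and by recovering a differential equation from the values of a function modulo $p$ when $p\to\infty$ (Lemma \ref{lem_type}).

Section \ref{sec_pre} collects background material, and Section \ref{sec_prop} establishes the properties of ${}_nG_n$ that we need. The formulas are proved in Section \ref{sec_pos} and the classification in Section \ref{sec_neg}. Section \ref{sec_rem} has some final remarks.

\section{Preliminaries}\label{sec_pre}

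We fix a prime $\ell\neq p$ and isomorphisms $\bar\Q_p\cong\C\cong\bar\Q_\ell$. The valuation $v$ on $\bar\Q_p$ is normalized by $v(p)=1$.

\subsection{Multiplicative Characters and Gauss Sums}
Put $\pi=(-p)^{1/(p-1)}$, and let $\zeta_p$ be the $p$-th root of unity with $\zeta_p\equiv1+\pi\pmod{\pi^2}$. Let $\theta(x)=\zeta_p^{\Tr_{\F_q/\F_p}x}$ and $g(\chi)=\sum_{x\neq0}\chi(x)\theta(x)$. Let $\varepsilon$ be the trivial character. Then $g(\varepsilon)=-1$, and
\begin{equation}\label{gauss}
g(\chi)g(\bar\chi)=q\chi(-1)\quad(\chi\neq\varepsilon),\qquad
\theta(x)=\frac1{q-1}\sum_\chi g(\bar\chi)\chi(x)\quad(x\neq0).
\end{equation}
If $L$ is a product of finite extensions of $\F_q$, we write $\Tr$ and $\Nm$ for the trace and norm to $\F_q$. For a character $\Lambda$ of $L^*$ we put $g_L(\Lambda)=\sum_{u\in L^*}\Lambda(u)\theta(\Tr u)$.

\subsection{$p$-adic preliminaries}
For $y\in\Z_p^*$ we have $\Gamma_p(y+1)=-y\Gamma_p(y)$. For odd $p$, the unit $\Gamma_p(y)$ modulo $p$ depends only on $y$ modulo $p$.
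The Gross--Koblitz formula (\cite{GK}; see \cite{R} for a proof that includes $p=2$) states that
\begin{equation}\label{GK}
g(\bar\omega^m)=-\gamma_q(x_m).
\end{equation}
For odd $p$, $p\nmid d$ and $(q-1)y\in\Z$, the multiplication formula \cite[Theorem 3.1]{GK} states that
\begin{equation}\label{mult}
\prod_{h=0}^{d-1}\gamma_q\Bigl(\frac{y+h}d\Bigr)=\omega(d)^{(q-1)y}\,\gamma_q(y)\prod_{h=1}^{d-1}\gamma_q\Bigl(\frac hd\Bigr).
\end{equation}
If the orbit $O$ of $a\in\Z_{(p)}/\Z$ under multiplication by $q$ has $e$ elements, then $qx_m\equiv x_m\pmod\Z$ gives
\begin{equation}\label{orbit}
\prod_{a'\in O}\gamma_q(a'-x_m)=\gamma_{q^e}(a-x_m).
\end{equation}
A $q$-stable multiset $\alpha$ is a union of orbits. Following Beukers \cite{Be}, let $L_\alpha$ be the product of the corresponding fields $\F_{q^e}$, and let $\Lambda_\alpha$ be the product of their characters $\bar\omega^{(q^e-1)a}$. By \eqref{GK} and \eqref{orbit},
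\begin{equation}\label{etale}
\prod_{a\in\alpha}\gamma_q(a-x_m)=\pm g_{L_\alpha}\bigl(\Lambda_\alpha\cdot(\omega^m\circ\Nm)\bigr),
\end{equation}
with a sign independent of $m$.

\subsection{Local Systems}\label{sec_loc}
By a \emph{system} on an open subset of $\PP^1$ we mean either a complex local system over $\C$, or a tame lisse $\bar\Q_\ell$-sheaf over $\bar\F_p$. We record the eigenvalues of local monodromy as \emph{exponents} in $\Q/\Z$. The system spanned by $t^a$, and the Kummer sheaf of $\bar\omega^{(q-1)a}$, have exponent $a$ at $0$ and $-a$ at $\infty$.

Let $\alpha,\beta$ be disjoint. A system on $\PP^1\setminus\{0,1,\infty\}$ has \emph{parameters} $(\alpha;\beta)$ if it is irreducible, its exponents are $\alpha$ at $0$ and $-\beta$ at $\infty$, and its local monodromy at $1$ fixes a hyperplane pointwise. We use the following three facts.

\smallskip
(A) Let $\tilde a_i,\tilde b_i\in\Q$ represent $\alpha,\beta$, and let $\vartheta=z\,d/dz$. In the coordinate $t=1/z$, the solutions of
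$$\textstyle\prod_i(\vartheta+\tilde b_i-1)-z\prod_i(\vartheta+\tilde a_i)$$
form a system with parameters $(\alpha;\beta)$ \cite[\S\S2--3]{BH}.

\smallskip
(B) Suppose that $\alpha$ and $\beta$ are $q$-stable. Then on $\F_q\setminus\{0,1\}$ the function $G[\alpha;\beta\mid t]$ is a nonzero constant multiple of the trace function of a lisse sheaf $\mathcal H$, pure of weight $0$, which geometrically is a system with parameters $(\alpha;\beta)$. Indeed, by \eqref{etale} and orthogonality, $G$ is a multiple of
$$\sum_{\substack{u\in L_\alpha^*,\ u'\in L_\beta^*\\ \Nm u=t\Nm u'}}\theta(\Tr u-\Tr u')\,\Lambda_\alpha(u)\bar\Lambda_\beta(u').$$
This is the trace function of a direct image with compact supports. Over a field that splits $L_\alpha$ and $L_\beta$, the direct image is Katz's hypergeometric sheaf placed in a single degree, and the stated properties are in \cite[Theorem 8.4.2]{K}.

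\smallskip
(C) In every characteristic, the curve
$$E_j:\ y^2+xy=x^3-\frac{36x+1}{j-1728}$$
is elliptic with invariant $j$ for $j\neq0,1728$. The geometric monodromy of its $H^1$ is Zariski dense in $\mathrm{SL}_2$ \cite[3.5.5]{D}. Hence $\mathcal A=\mathrm{Sym}^2H^1(1)$ is geometrically irreducible, and remains so on every finite cover. It has weight $0$ and trace function $a_q(E_j)^2/q-1$, and it is tame for $p>3$.

\smallskip
The next lemma is a standard consequence of the Riemann hypothesis over finite fields; compare \cite{FKM}. We write $t_{\mathcal F}$ for the trace function of $\mathcal F$.

\begin{lemma}\label{lem_ind}
Let $\mathcal F$ and $\mathcal G$ be lisse sheaves, pure of weight $0$, on a smooth geometrically connected curve $X/\F_q$, with $\mathcal F$ geometrically irreducible of rank greater than $1$. Suppose that $q$ is large in terms of the genus, the number of punctures, the ranks and the Swan conductors. If $t_{\mathcal F}$ is a linear combination of $t_{\mathcal G}$ and $1$ on $X(\F_q)$, then $\mathcal F$ is a geometric constituent of $\mathcal G$.
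\end{lemma}

\begin{proof}
An irreducible sheaf that is geometrically reducible is induced from a constant field extension, so its trace vanishes on $X(\F_q)$. Geometrically irreducible sheaves that are geometrically isomorphic have proportional traces. Hence $t_{\mathcal G}$ and $1$ lie in the span of the traces of some geometrically irreducible, pairwise geometrically nonisomorphic constituents $\mathcal G_i$ of $\mathcal G\oplus\bar\Q_\ell$. Suppose that $\mathcal F$ is geometrically isomorphic to none of them. By \cite[3.3.1]{D} and the Euler characteristic formula, the Gram matrix of $t_{\mathcal F}$ and the $t_{\mathcal G_i}$ is $qI+O(\sqrt q)$. So these functions are linearly independent, a contradiction.
\end{proof}

\section{Properties of ${}_nG_n$}\label{sec_prop}

We begin with the three symmetries behind the definition of admissibility.

\begin{lemma}\label{lem_sym}
Let $t\in\F_q^*$.
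\begin{enumerate}
\item[(i)] $G[-\beta;-\alpha\mid1/t]=G[\alpha;\beta\mid t]$.
\item[(ii)] For $s\in\Z$, $G[\alpha+x_s;\beta+x_s\mid t]=C_{-s}^{-1}\,\bar\omega^s(t)\,G[\alpha;\beta\mid t]$.
\item[(iii)] If $p$ is odd, $\alpha$ and $\beta$ are $q$-stable, and $\gcd(d,q-1)=1$, then
$$G\bigl[[d]^{-1}\alpha;[d]^{-1}\beta\mid t^d\bigr]=G[\alpha;\beta\mid t].$$
\end{enumerate}
\end{lemma}

\begin{proof}
The $m$-th coefficients on the left of (i) and (ii) are $C_{-m}$ and $C_{m-s}/C_{-s}$. For (iii) it is enough to show that
$$C_m([d]^{-1}\alpha;[d]^{-1}\beta)=C_{dm}(\alpha;\beta).$$
Since $[d]^{-1}$ preserves stability, we may treat the cases $d=p$ and $p\nmid d$ separately.

If $d=p$, the two sides differ only in that the index $k$ in $\gamma_q$ runs over $0,\dots,r-1$ on one side and over $1,\dots,r$ on the other. The factors with $k=0$ and $k=r$ agree by stability.

Let $p\nmid d$, and let $O\subset\alpha$ be an orbit with $e$ elements. Then \eqref{mult} over $\F_{q^e}$ and \eqref{orbit} give
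$$\prod_{a\in[d]^{-1}O}\frac{\gamma_q(a-x_m)}{\gamma_q(a)}=\omega(d)^{-dme}\prod_{a\in O}\frac{\gamma_q(a-x_{dm})}{\gamma_q(a)}.$$
An orbit in $\beta$ similarly contributes $\omega(d)^{dme}$. These factors cancel because $\alpha$ and $\beta$ have the same size.
\end{proof}

Next we extend the transformation $z\mapsto1-z$ of Greene \cite[Theorem 4.4]{G} to upper parameters that need not come from characters of $\F_q$. Here, and in the proof of Theorem \ref{thm_five}, we set $G[\alpha;0,b\mid\infty]:=1$.

\begin{lemma}\label{lem_kummer}
Let $\alpha=\{a,a'\}$ be $q$-stable, let $(q-1)b\in\Z$ with $b\notin\alpha$, and put $b'=a+a'-b$. There is a constant $\kappa\neq0$ such that, for all $z\in\F_q$,
$$G\bigl[\alpha;0,b\bigm|\tfrac1z\bigr]=\kappa\,G\bigl[\alpha;0,b'\bigm|\tfrac1{1-z}\bigr].$$
\end{lemma}

\begin{proof}
Write $L=L_\alpha$ and $\Lambda=\Lambda_\alpha$, and let $u\mapsto u^*$ be the involution of the quadratic algebra $L$. Put $\psi=\bar\omega^{(q-1)b}$ and $\psi'=\bar\omega^{(q-1)b'}$, so that $\Lambda$ restricts to $\psi\psi'$ on $\F_q^*$. Put $M=\Lambda\cdot(\bar\psi\circ\Nm)$ and $M'=\Lambda\cdot(\bar{\psi'}\circ\Nm)$. Then $\bar M(u^*)=M'(u)$, and $M$ restricts to $\psi'\bar\psi$.

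Let $F_\psi(z)=g_L(\Lambda)g(\bar\psi)\,G[\alpha;0,b\mid1/z]$. For $z\neq0$, \eqref{GK} and \eqref{etale} give
$$F_\psi(z)=\frac1{q-1}\sum_\chi g_L\bigl(\Lambda\cdot(\chi\circ\Nm)\bigr)\,g(\bar\chi)\,g(\bar\psi\bar\chi)\,\chi(z).$$
Consider $\widehat F_\psi(\xi)=\sum_{z\in\F_q}F_\psi(z)\theta(\xi z)$. We have $\widehat F_\psi(0)=0$. For $\xi\neq0$, summing over $z\neq0$ produces the factor $g(\chi)g(\bar\chi)\bar\chi(\xi)$. We evaluate it by \eqref{gauss}; the term $z=0$ exactly makes up for the exception at $\chi=\varepsilon$. Thus
\begin{equation}\label{FT}
\begin{split}
\widehat F_\psi(\xi)&=\frac q{q-1}\sum_\chi g_L\bigl(\Lambda\cdot(\chi\circ\Nm)\bigr)g(\bar\psi\bar\chi)\bar\chi(-\xi)\\
&=q\,\psi(-\xi)\sum_{u\in L^*}M(u)\,\theta(\Tr u-\Nm u/\xi).
\end{split}
\end{equation}
Since $b\notin\alpha$, the character $M$ is nontrivial on each factor of $L$. Extending it by zero, we therefore have
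$$M(u)=g_L(\bar M)^{-1}\sum_{y\in L^*}\bar M(y)\theta(\Tr(uy))\qquad(u\in L).$$
Completing the square gives, for $h\in L$,
$$\sum_{u\in L}\theta(\Tr(uh)-\Nm u/\xi)=\pm q\,\theta(\xi\Nm h),$$
where the sign is $+$ if $L$ is split and $-$ otherwise. Insert these into \eqref{FT} with $h=1+y$, and substitute $y=u^*/\xi$. We obtain
\begin{align*}
\widehat F_\psi(\xi)&=\frac{\pm q^2\,\psi(-\xi)M(\xi)\theta(\xi)}{g_L(\bar M)}\sum_{u\in L^*}M'(u)\,\theta(\Tr u+\Nm u/\xi)\\
&=\frac{\pm q\,\psi(-1)}{g_L(\bar M)}\,\theta(\xi)\,\widehat F_{\psi'}(-\xi),
\end{align*}
by \eqref{FT} for $\psi'$. As $\theta(\xi)\widehat F_{\psi'}(-\xi)$ is the Fourier transform of $F_{\psi'}(1-z)$, the lemma follows.
\end{proof}

In the remaining results we do not assume stability. The first shows that, in a fixed characteristic, stability is forced by the field of values.

\begin{prop}\label{prop_stable}
Fix $p$, disjoint $\alpha,\beta$, a finite extension $F/\Q_p$, and $K\geq1$. Let $r$ be sufficiently large. Suppose that for some $c\in\bar\Q_p^{\,*}$ we have $c\,G[\alpha;\beta\mid t]\in F$ for all but at most $K$ values of $t\in\F_q^*$. Then $\alpha$ and $\beta$ are $q$-stable.
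\end{prop}

\begin{proof}
Write $G(t)=G[\alpha;\beta\mid t]$, and let $N$ be the common denominator of the parameters. Choose $s\geq1$, divisible by the residue degree of $F$, such that $P=p^s\equiv1\pmod N$. Let $\tau\in\mathrm{Gal}(\bar\Q_p/F)$ induce the $P$-th power map on the residue field. Since $C_m\in\Q_p$, we have $\tau G(t)=G(t^P)$. Hence $G(t^P)=\kappa G(t)$ for all but at most $K$ values of $t$, where $\kappa=c/\tau(c)$ is a unit. Now
$$C_m=-\sum_tG(t)\omega^m(t)=-\sum_tG(t^P)\omega^{Pm}(t).$$
It follows that $\Delta_m:=C_m-\kappa C_{Pm}$ is a linear combination of at most $K$ sequences of the form $\omega(t)^m$. So it satisfies a monic linear recurrence of order $K$ with integral coefficients and unit constant term. Therefore
\begin{equation}\label{block}
\min_{0\leq i<K}v(\Delta_{m+i})\ \text{ is independent of }m.
\end{equation}

Define functions on $\mathbb R/\Z$ by
\begin{gather*}
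f_k(x)=\sum_{a\in\alpha}\bigl(\langle p^ka-x\rangle-\langle p^ka\rangle\bigr)+\sum_{b\in\beta}\bigl(\langle x-p^kb\rangle-\langle-p^kb\rangle\bigr),\\
S_h(x)=\sum_{k=0}^{h-1}f_k(p^kx).
\end{gather*}
Each $f_k$ is a step function with $|f_k|\leq n$. Its jumps are $+1$ at each element of $p^k\alpha$ and $-1$ at each element of $p^k\beta$, counted with multiplicity. We have $v(C_m)=S_r(x_m)$. Since $f_{k+s}=f_k$ and $qx_m\equiv x_m$,
$$v(C_{Pm})-v(C_m)=\Phi(x_m),\qquad\text{where}\quad\Phi(x)=\sum_{k=0}^{s-1}(f_{r+k}-f_k)(p^kx).$$
The function $\Phi$ depends only on $r$ modulo $s$, so we may regard it as fixed.

Suppose that $\alpha$ and $\beta$ are not both stable. As they are disjoint, some $y\in\Z_{(p)}/\Z$ has different multiplicities in the formal differences $q\alpha-q\beta$ and $\alpha-\beta$. The jump of $\Phi$ at $y$ is $s$ times the difference of these multiplicities. So $\Phi$ is nonzero on some open interval $J$, and
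\begin{equation}\label{valD}
v(\Delta_m)=S_r(x_m)+O(1)\qquad(x_m\in J).
\end{equation}

Fix a point $x^*\in J$ of the form $a+i/p^{k_1}$ with $a\in\alpha$ and $i\in\Z$. For every $k\geq k_1$, the function $f_k(p^kx)$ jumps up at $x^*$. So $S_h$ jumps there by at least $h-O(1)$. For $h\geq k_1$, it is also constant on each of the two open intervals of length $1/(Np^h)$ adjacent to $x^*$. Take $h=r-h_0$, with $h_0$ fixed and large enough that each of these intervals contains $K$ consecutive points $x_m$. For large $r$ both intervals lie in $J$, and $S_r=S_h+O(1)$. By \eqref{valD}, the minima of $v(\Delta_m)$ over the two blocks differ by at least $r-O(1)$. This contradicts \eqref{block}.
\end{proof}

For large $p$ we work modulo $p$ instead. Let $\delta=\min_mv(C_m)$, let $\bar C_m\in\F_p$ be the reduction of $p^{-\delta}C_m$, and put $\bar G(z)=\sum_{m=0}^{q-2}\bar C_mz^m$. This is a nonzero polynomial, and
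\begin{equation}\label{red}
p^{-\delta}G[\alpha;\beta\mid t]\equiv\bar G(1/t)\pmod p.
\end{equation}

\begin{lemma}\label{lem_rec}
Let $p$ be odd, and represent $\alpha,\beta$ by $a_i,b_i\in[0,1)$. The set $\{0,\dots,q-2\}$ splits into at most $2n+1$ intervals $I$ with the following property. For each $I$ there are $\tilde a_i\in\{a_i,a_i+1\}$ and $\tilde b_i\in\{b_i,b_i+1\}$ such that
\begin{equation}\label{rec}
\bar C_{m+1}\prod_i(m+\tilde b_i)=\bar C_m\prod_i(m+\tilde a_i)
\end{equation}
whenever $m,m+1\in I$ and $m$ avoids a set of at most $6n$ residue classes modulo $p$.
\end{lemma}

\begin{proof}
Take the intervals on which all of $\lfloor a_i-x_m\rfloor$ and $\lfloor x_m-b_i\rfloor$ are constant, and put
$$\tilde a_i=a_i-\lfloor a_i-x_m\rfloor,\qquad\tilde b_i=b_i+1+\lfloor x_m-b_i\rfloor.$$
We have $p^{r-1}x_m=(m+x_m)/p$. Hence $\lfloor p^{r-1}(a_i-x_m)\rfloor$ can change between $m$ and $m+1$ only if the interval $(qa_i-m-2,\,qa_i-m]$ contains a multiple of $p$. This confines $m$ to two residue classes, and the same holds for $\lfloor p^{r-1}(x_m-b_i)\rfloor$. We exclude these classes, and also those of $-\tilde a_i$ and $-\tilde b_i$.

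For the remaining $m$, none of the numbers $\lfloor p^k(a_i-x_m)\rfloor$ and $\lfloor p^k(x_m-b_i)\rfloor$ with $0\le k<r$ changes. So $C_m$ and $C_{m+1}$ contain the same power of $-p$, and the arguments of $\Gamma_p$ with index $k$ change by $\pm p^k/(q-1)$. Modulo $p$, only $k=0$ matters. There we have $\langle a_i-x_m\rangle\equiv m+\tilde a_i$ and $\langle x_{m+1}-b_i\rangle\equiv-(m+\tilde b_i)$. The functional equation of $\Gamma_p$ now gives
$$C_{m+1}/C_m\equiv\prod_i(m+\tilde a_i)/(m+\tilde b_i)\pmod p.\qedhere$$
\end{proof}

\begin{lemma}\label{lem_nonzero}
Fix disjoint $\alpha,\beta$ and $K\geq1$. If $p$ is sufficiently large, then $\bar G$ is nonzero at more than $K$ points of $\F_q^*$.
\end{lemma}

\begin{proof}
Otherwise $\bar C_m=-\sum_{z\in Z}\bar G(z)z^{-m}$, where $1\leq|Z|\leq K$ and each $\bar G(z)\neq0$. For large $p$, some interval $I$ contains $K(n+1)$ consecutive $m$ that satisfy \eqref{rec}. The sequences $m^iz^{-m}$, with $0\leq i\leq n$ and $z\in Z$, are linearly independent on such a block. Hence $z^{-1}\prod_i(X+\tilde b_i)=\prod_i(X+\tilde a_i)$ in $\F_q[X]$ for each $z\in Z$. For large $p$ this contradicts disjointness.
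\end{proof}

\section{Proofs of Theorems \ref{thm_all} and \ref{thm_five}}\label{sec_pos}

\begin{proof}[Proof of Theorem \ref{thm_all}]
After replacing $y$ by $-y$, the affine part of $E$ is the zero set of
$$f=x^3-y^2+a_1xy+a_2x^2+a_3y+a_4x+a_6.$$
Hence
$$-q\,a_q(E)=\sum_{z\neq0}\sum_{x,y\in\F_q}\theta(zf(x,y)).$$
By \eqref{gauss} and \eqref{GK}, we have $\theta(u)=\sum_{m=0}^{q-1}\lambda(m)\omega(u)^m$ for every $u\in\F_q$, including $u=0$. Apply this to the five terms of $zf$ that involve the $a_i$. With $k=m_1+2m_2+m_4$, $l=m_1+m_3$ and $|\mathbf m|=\sum m_i$, we get
$$-q\,a_q(E)=\sum_{\mathbf m}\prod_i\lambda(m_i)\omega(a_i)^{m_i}\sum_{z\neq0}\omega(z)^{|\mathbf m|}X_k(z)Y_l(z),$$
where
$$X_k(z)=\sum_{x\in\F_q}\omega(x)^k\theta(zx^3),\qquad Y_l(z)=\sum_{y\in\F_q}\omega(y)^l\theta(-zy^2).$$
By \eqref{gauss}, with $\mu,\nu$ running over residues modulo $q-1$,
$$X_k(z)=\sum_{3\mu+k\equiv0}g(\bar\omega^\mu)\omega(z)^\mu,\qquad Y_l(z)=\sum_{2\nu+l\equiv0}g(\bar\omega^\nu)\omega(-z)^\nu,$$
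with two exceptions. If $k=0$, the point $x=0$ cancels the term $\mu\equiv0$. If $l=0$, the point $y=0$ cancels the term $\nu\equiv0$.

The sum over $z$ contributes a factor $q-1$ and imposes $\mu+\nu+|\mathbf m|\equiv0$. The three congruences force $\mu\equiv2|\mathbf m|-k-l$ and $\nu\equiv k+l-3|\mathbf m|$, which are the values in the statement. These values satisfy the congruences exactly when $6|\mathbf m|-2k-3l=\sum_i i\,m_i$ is divisible by $q-1$. Finally, $g(\bar\omega^\mu)g(\bar\omega^\nu)=\gamma_q(x_\mu)\gamma_q(x_\nu)$ by \eqref{GK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_five}]
Both sides are independent of the model. So let $E$ be $y^2=x^3+Ax+B$ with $AB\neq0$. Then $c_4=-48A$ and $c_6=-864B$. We put
$$w=-\frac{27B^2}{4A^3}=1-\frac{1728}j.$$
In this coordinate the three arguments $T_0$ are $w$, $1/(1-w)$ and $w/(w-1)$. We also allow the singular case $w=1$, which will determine our constants. For this reason we include a proof of row 1.

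For $u\neq0$, \eqref{gauss} gives
$$\sum_{x\in\F_q}\theta(x+x^3/u)=\frac q{q-1}\sum_\chi\frac{g(\bar\chi^3)}{g(\bar\chi)}\,\chi(-u).$$
Using this with $u=z^2A^3$, we find
\begin{align*}
a_q(E)&=-\sum_x\phi(x^3+Ax+B)=\frac{-1}{g(\phi)}\sum_{z\neq0}\phi(z)\theta(zB)\sum_x\theta(zx^3+zAx)\\
&=\frac{-q\,\phi(B)}{q-1}\sum_\chi\frac{g(\bar\chi^3)}{g(\bar\chi)}\,\frac{g(\phi\chi^2)}{g(\phi)}\,\chi\Bigl(-\frac{A^3}{B^2}\Bigr).
\end{align*}
For $\chi=\omega^m$, \eqref{GK} and \eqref{mult} show that the two quotients equal
$$\bar\chi(27)\,\frac{\gamma_q(x_m+\frac13)\gamma_q(x_m+\frac23)}{\gamma_q(\frac13)\gamma_q(\frac23)}\qquad\text{and}\qquad\chi(4)\,\frac{\gamma_q(\frac14-x_m)\gamma_q(\frac34-x_m)}{\gamma_q(\frac14)\gamma_q(\frac34)}.$$
Thus $a_q(E)=q\,\phi(B)\,G[\frac14,\frac34;\frac13,\frac23\mid w]$. This is row 1, because $-6c_6=72^2B$.

Write $\doteq$ for equality up to a nonzero factor independent of $A$ and $B$. Let $4\mid q-1$. Then $\alpha_0=\{\frac13,\frac23\}\mp\frac14$ is $q$-stable; the upper sign gives row 2 and the lower sign row 3. By Lemma \ref{lem_sym}(i) and (ii), followed by Lemma \ref{lem_kummer} with $z=w$,
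\begin{align*}
a_q(E)&\doteq\phi(B)\,\omega(w)^{\pm(q-1)/4}\,G\bigl[\alpha_0;0,\tfrac12\bigm|\tfrac1w\bigr]\\
&\doteq\omega(c_4)^{\pm(q-1)/4}\,G\bigl[\alpha_0;0,0\bigm|\tfrac1{1-w}\bigr].
\end{align*}
Now let $3\mid q-1$. Then $\alpha_0=\{\frac14,\frac34\}\pm\frac13$ is $q$-stable, and gives rows 4 and 5. By Lemma \ref{lem_sym}(ii), followed by Lemma \ref{lem_kummer} with $z=1/w$,
\begin{align*}
a_q(E)&\doteq\phi(B)\,\omega(w)^{\pm(q-1)/3}\,G\bigl[\alpha_0;0,\pm\tfrac23\bigm|w\bigr]\\
&\doteq\omega(-c_6)^{\pm(q-1)/6}\,G\bigl[\alpha_0;0,0\bigm|\tfrac w{w-1}\bigr].
\end{align*}
To find the constants, take the curve $y^2=(x-\frac1{12})^2(x+\frac16)$. It has $w=1$, $c_4=-c_6=1$ and $a_q(E)=1$. Since $G[\alpha_0;0,0\mid\infty]=1$, all four constants equal $1$.
\end{proof}

\section{Proofs of Theorems \ref{thm_main} and \ref{thm_23} and Corollary \ref{cor}}\label{sec_neg}

We prove Theorems \ref{thm_main}(b) and \ref{thm_23} by contradiction. So consider a sequence of counterexamples with $D$ fixed and $q\to\infty$. The word ``bounded'' refers to this sequence. After passing to a subsequence, $\alpha$, $\beta$ and the order of $\chi$ are fixed, and either $p$ is fixed or $p\to\infty$.

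In both theorems an identity \eqref{weak} holds for $j$ outside a bounded set, with $\epsilon(E)$ of bounded order. We have $c\neq0$, since the number of ordinary $j$-invariants in $\F_q$ is unbounded. We need three preliminary results.

\begin{prop}\label{prop_inj}
The map $T$ is injective on the complement of a bounded subset of $\F_q$. Hence it takes all but boundedly many values in $\F_q$.
\end{prop}

\begin{proof}
Consider the curve $T(j)=T(j')$ in $\PP^1\times\PP^1$. A geometric component that is not defined over $\F_q$ has boundedly many $\F_q$-points, since they also lie on a conjugate component. So it suffices to show that, for large $q$, a geometric component defined over $\F_q$ is the diagonal.

Let $X$ be the normalization of such a component. It has bounded genus, and $j,j'$ are nonconstant functions on it of bounded degree. By \eqref{weak}, $a_q(E_j)^2=a_q(E_{j'})^2$ at all but boundedly many points of $X(\F_q)$. By (C) and Lemma \ref{lem_ind}, the sheaves $j^*\mathcal A$ and $j'^*\mathcal A$ are geometrically isomorphic.

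The geometric representations on $H^1(E_j)$ and $H^1(E_{j'})$ therefore differ by a character of order at most $2$. They stay irreducible on finite covers, and the arithmetic representations have the same determinant. So the arithmetic representations become isomorphic over a finite extension of $\F_q(X)$. By the isogeny theorem of Zarhin and Mori \cite[Ch.~XII]{MB}, abelian varieties over a global function field with isomorphic rational Tate modules are isogenous. Thus $E_j$ and $E_{j'}$ are isogenous over that extension.

An isogeny between these ordinary curves factors into a multiplication map, a cyclic isogeny of degree $M$ prime to $p$, and powers of Frobenius and Verschiebung. Hence for some $a,b\geq0$, the pair $(j^{p^a},j'^{p^b})$ maps $X$ to the modular curve of level $M$ in $\PP^1\times\PP^1$. This curve is geometrically irreducible in characteristic $p$ \cite{I2}, so every place of it lies below a place of $X$. At its cusps $\infty$ and $0$ both coordinates have poles, and the ratios of their orders are $M$ and $1/M$.

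On the other hand, $T(j)=T(j')$ forces $j$ and $j'$ to have the same order at any common pole. So $p^{a-b}=M=1/M$. Thus $M=1$ and $a=b$, and $j=j'$.
\end{proof}

The next result holds both over $\C$ and over $\bar\F_p$ with $p>3$. The first part of its proof is a variant of the analysis of imprimitive hypergeometric groups in \cite[\S5]{BH}. We use the coordinate $w=1-1728/j$.

\begin{prop}\label{prop_mono}
Let $V$ and $\mathcal E$ be systems with parameters $(\alpha;\beta)$ and $(\frac14,\frac34;\frac13,\frac23)$ respectively. Let $\mathcal K$ be a system of rank one with $\mathcal K^{\otimes e}$ trivial, and let $T(w)$ be a nonconstant separable rational function. Suppose that $U=\mathcal E\otimes\mathcal K$ is a constituent of $T^*V$ on some open set.

Then $(\alpha;\beta;T)$ or its inverse has the form \eqref{adm}, for some row of the table, some $d\geq1$, and some $\sigma\in\frac1e\Z$. Moreover $4\mid e$ in rows 2 and 3, and $3\mid e$ in rows 4 and 5.
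\end{prop}

\begin{proof}
\emph{Step 1: $V$ is induced from a system of rank two.}
The local monodromy of $\mathcal E$ at $1$ is nontrivial, fixes a line, and has determinant $1$, so it is unipotent. Since $\mathcal E$ is irreducible, the Zariski closure of its monodromy group contains $\mathrm{SL}_2$.

Let $\Gamma$ be the monodromy group of $V$. It is (topologically) generated by the local monodromies $M_0$ and $M_1$. Let $H$ be the identity component of its Zariski closure. The monodromy group $\Gamma'$ of $T^*V$ has finite index in $\Gamma$, so $T^*V$ is semisimple and we may view $U$ as a $\Gamma'$-stable subspace of $V$. Then $U$ is an irreducible $H$-module of dimension $2$. By Clifford's theorem, $\Gamma$ permutes the $H$-isotypic components $V_1,\dots,V_d$ of $V$ transitively, and $V_i=U_i\otimes W_i$ with $U_i$ irreducible of dimension $2$.

The map $M_1-1$ has rank one. It would be injective on any $V_i$ moved by $M_1$. So $M_1$ preserves every $V_i$, and it acts nontrivially on exactly one. On that component it normalizes $\mathrm{End}(U_i)\otimes1$, so it acts as $X\otimes Y$. The off-diagonal blocks $Y_{kl}X$ of $X\otimes Y-1$ have rank $0$ or $2$, so $Y$ is diagonal. If $\dim W_i\geq2$, then some diagonal block $Y_{kk}X-1$ vanishes. In that case $X$ is scalar and $M_1-1$ has even rank, which is false.

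So every $V_i$ has dimension $2$, and we may assume that $U=V_1$. The $V_i$ are fixed by $M_1$ and permuted cyclically by $M_0$. Hence the stabilizer of $V_1$ defines the cover $t=y^d$, and $V$ is the direct image of an irreducible system $V'$ of rank two on the $y$-line. Apart from $0$ and $\infty$, the system $V'$ is ramified at only one $d$-th root of unity. Rescaling $y$, we take this point to be $1$. Then $V'$ has parameters $(\alpha';\beta')$, where $\alpha=[d]^{-1}\alpha'$ and $\beta=[d]^{-1}\beta'$. Since $\Gamma'$ stabilizes $V_1$, we have $T=T_0^d$ for a rational function $T_0$, and $U\cong T_0^*V'$.

\emph{Step 2: $T_0$ has degree one.}
By the order of a point we mean the order of its local monodromy in $\mathrm{PGL}_2$. For $U$, the points $w=0,\infty,1$ have orders $2,3,\infty$, and all other points have order $1$. For $V'$, each of $0,1,\infty$ has order at least $2$, by irreducibility. So $T_0$ maps $\{0,1,\infty\}$ into itself, and the fiber over $T_0(1)$ is $\{1\}$.

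Let $k=\deg T_0$. By the Riemann--Hurwitz formula, the fibers over the other two points contain at least $k+1$ points in all. Their ramification indices add up to $2k$, and each index is at least $2$ except possibly at $w=0$ and $w=\infty$. Hence the indices at $0$ and $\infty$ are $1$, and all the others are $2$. So $T_0(\infty)$ has order $3$, and so does every point in its fiber. This fiber is therefore $\{\infty\}$, and $k=1$.

\emph{Step 3: the exponents.}
Now $T_0$ permutes $0,1,\infty$, so $\mathcal K$ is unramified elsewhere. Its exponents $\kappa_0,\kappa_1,\kappa_\infty$ lie in $\frac1e\Z/\Z$ and have sum $0$. The exponents of $U$ at $0,1,\infty$ are
$$\{\tfrac14,\tfrac34\}+\kappa_0,\qquad\{0,0\}+\kappa_1,\qquad\{\tfrac13,\tfrac23\}+\kappa_\infty,$$
and one exponent at $T_0^{-1}(1)$ must be $0$. After inversion if necessary, there are three cases.
\begin{itemize}
\item $T_0=w$. Then $\kappa_1=0$, and $(\alpha';\beta')$ is row 1 shifted by $\sigma=\kappa_0$.
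\item $T_0=1/(1-w)$. Then $\kappa_0=\pm\frac14$, $\alpha'=\{\frac13,\frac23\}-\kappa_0-\kappa_1$ and $\beta'=\{0,0\}-\kappa_1$. This is row 2 or 3 shifted by $\sigma=-\kappa_1$.
\item $T_0=w/(w-1)$. Then $\kappa_\infty=\pm\frac13$, $\alpha'=\{\frac14,\frac34\}-\kappa_\infty-\kappa_1$ and $\beta'=\{0,0\}-\kappa_1$. This is row 4 or 5 shifted by $\sigma=-\kappa_1$.\qedhere
\end{itemize}
\end{proof}

Our last tool is a substitute for Lemma \ref{lem_ind} that does not need a sheaf. Suppose that $p\to\infty$, and fix a nonprincipal ultrafilter on our sequence. Statements are now required only for a set of $q$ in the ultrafilter. The ultraproduct $\mathbf k$ of the fields $\F_q$ has characteristic $0$ and cardinality at most that of $\C$, and we embed it in $\C$. A sequence of rational functions over $\F_q$ of bounded degree is the same thing as an element of $\mathbf k(w)$. Let $\mathcal D=\mathbf k(w)[d/dw]$.

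Let $L\in\mathcal D$ be nonzero. We say that a sequence of functions $\varphi\colon\F_q\to\F_q$ has \emph{type} $L$ if $\varphi$ agrees, outside a bounded set, with some $f\in\F_q(w)$ that has degree $O(q)$, has boundedly many distinct poles, and satisfies $Lf=0$. We call $\varphi$ \emph{trivial} if it agrees, outside a bounded set, with a rational function of bounded degree.

\begin{lemma}\label{lem_type}
Suppose that $\varphi=\varphi_1+\dots+\varphi_s$ outside a bounded set, where $\varphi$ is nontrivial of type $L$ and each $\varphi_i$ has type $L_i$. Then $\mathcal D/\mathcal DL$ has a composition factor in common with some $\mathcal D/\mathcal DL_i$.
\end{lemma}

\begin{proof}
Let $f,f_1,\dots,f_s$ be the corresponding rational functions. For $Z\in\F_q[w]$, the polynomial $Z^q$ has derivative zero and induces the same function on $\F_q$ as $Z$. Multiplying throughout by $Z^q$ for a suitable $Z\neq0$ of bounded degree, we may assume that $f$ and the $f_i$ are polynomials. We may also assume that $L$ and the $L_i$ have polynomial coefficients.

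The ultraproduct of the fields $\F_q(w)$ is a $\mathcal D$-module. It contains the element $u=(w^q)$, whose derivative is zero. Let $\mathcal V$ be its quotient by the submodule $\mathbf k(w)[u]$. Write
$$f=\sum_ku^kf^{(k)}\quad\text{with }\deg f^{(k)}<q,\qquad\text{and put}\quad f^\flat=\sum_kw^kf^{(k)}.$$
These sums have boundedly many terms. The polynomial $f^\flat$ has degree at most $q+O(1)$ and induces the same function as $f$.

We have $Lf^{(k)}=A_k+uB_k$, where $\deg A_k<q$ and $\deg B_k$ is bounded. Since $Lf=0$, we get $A_0=0$ and $A_k=-B_{k-1}$. Hence $Lf^{(k)}=0$ in $\mathcal V$. So every composition factor of $\mathcal Df^\flat\subset\mathcal V$ is a composition factor of $\mathcal D/\mathcal DL$. The same holds for each $f_i^\flat$ and $L_i$.

The polynomial $f^\flat-\sum f_i^\flat$ has degree at most $q+O(1)$ and vanishes on $\F_q$ outside a bounded set. So it lies in $(u-w)\mathbf k(w)$, and $f^\flat=\sum f_i^\flat$ in $\mathcal V$. This element of $\mathcal V$ is nonzero, because the elements of $\mathbf k(w)[u]$ induce trivial functions. Any composition factor of $\mathcal Df^\flat$ now has the required property.
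\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_23}]
By \eqref{weak} and Proposition \ref{prop_inj}, the number $c\,G[\alpha;\beta\mid t]$ lies in a fixed cyclotomic extension of $\Q_p$ for all but boundedly many $t$. By Proposition \ref{prop_stable}, the parameters are $q$-stable for large $q$. Let $\mathcal H$ be the sheaf in (B).

Taking squares of absolute values in \eqref{weak} shows that, outside a bounded set, $1+t_{\mathcal A}$ is a multiple of the trace function of $T^*(\mathcal H\otimes\mathcal H^\vee)$. This sheaf is tame, so $\mathcal A$ is tame by Lemma \ref{lem_ind}. But $1728=0$ in characteristic $2$ and $3$, so $\mathcal A$ is lisse on $\mathbb G_m$. The geometric tame fundamental group of $\mathbb G_m$ is abelian, whereas $\mathcal A$ is geometrically irreducible of rank $3$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
(a) Since $w=c_6^2/c_4^3$, each $\eta$ in Theorem \ref{thm_five} is a constant multiple of $\phi(c_6)\chi_0(w)$, where $\chi_0$ has order $1$, $4$ or $3$. Now apply Lemma \ref{lem_sym}(ii), (iii) and (i), in that order.

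(b) Regard $R$ and $T$ as functions of $w$, and let $e$ be the order of $\chi$, so that $e\mid q-1$. The quantity
$$\varphi(w)=\phi(-6c_6)\,a_q(E)\,\bar\chi(R(w))$$
depends only on $w$. After changing the sign of $c$ if necessary, the hypothesis is that
\begin{equation}\label{hyp}
\varphi(w)=c\,G[\alpha;\beta\mid T(w)]
\end{equation}
outside a bounded set.

It is enough to obtain the conclusion of Proposition \ref{prop_mono} for infinitely many $q$ in our sequence. Indeed, $e\mid q-1$ then gives the conditions on $\sigma$ and on the row. Also $T=T_0^{\pm d}$ with $\deg T_0=1$, so Proposition \ref{prop_inj} gives $\gcd(d,q-1)=1$. The triple is then admissible, contrary to the choice of the sequence.

\smallskip
\emph{Case 1: $p$ is fixed.} As in the previous proof, the parameters are $q$-stable for large $q$. Write $T=T_1^{p^k}$ with $T_1$ separable. By Lemma \ref{lem_sym}(iii) we may replace $(\alpha;\beta;T)$ by $(p^k\alpha;p^k\beta;T_1)$, provided that we multiply $d$ by $p^k$ at the end. By row 1 and (B), $\varphi$ is a nonzero multiple of the trace function of $\mathcal E\otimes\mathcal K$, where $\mathcal K$ is the Kummer sheaf of $\bar\chi(R)$. By \eqref{hyp} and Lemma \ref{lem_ind}, this sheaf is a geometric constituent of $T^*\mathcal H$. So Proposition \ref{prop_mono} applies.

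\smallskip
\emph{Case 2: $p\to\infty$.} By Proposition \ref{prop_inj}, Lemma \ref{lem_nonzero} and \eqref{red}, there is a $w$ satisfying \eqref{hyp} at which $p^{-\delta}G[\alpha;\beta\mid T(w)]$ is a unit. Hence $cp^\delta\in\Z_p[\mu_{q-1}]$. Let $\bar c$ be its reduction and let $\bar\varphi$ be the reduction of $\varphi$. For each interval $I$ of Lemma \ref{lem_rec}, put $\bar G_I(z)=\sum_{m\in I}\bar C_mz^m$. Then, outside a bounded set,
\begin{equation}\label{modp}
\bar\varphi(w)=\sum_I\bar c\,\bar G_I(1/T(w)).
\end{equation}
We check the hypotheses of Lemma \ref{lem_type} for this equation.

\emph{The right side.} Let $L_I$ be the operator in (A) formed with the $\tilde a_i,\tilde b_i$ of $I$. By \eqref{rec}, the exponents that occur in $L_I\bar G_I$ lie in boundedly many residue classes $\rho$ modulo $p$, including the two that come from the ends of $I$. So $\prod_\rho(\vartheta-\rho)\,L_I$ annihilates $\bar G_I$. The $I$-th term of \eqref{modp} has as its type the pullback of this operator under $z=1/T(w)$. Over $\C$, the constituents of its system of solutions have rank one or are constituents of $T^*V_I$, where $V_I$ has parameters $(\alpha;\beta)$.

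\emph{The left side.} We use the differential equation of the Hasse invariant, which goes back to Igusa \cite{I1}. Let $h=(q-1)/2$. Modulo $p$, the trace $a_q(E)$ is the coefficient of $x^{q-1}$ in $(x^3+Ax+B)^h$. Hence
$$\phi(B)\,a_q(E)\equiv P(w):=\sum_in_i\Bigl(-\frac{4w}{27}\Bigr)^i,\qquad n_i=\frac{h!}{i!\,(2h-3i)!\,(2i-h)!},$$
where $n_i=0$ unless $h/2\leq i\leq2h/3$. These integers satisfy
$$(i+1)(2i-h+1)(2i-h+2)\,n_{i+1}=(2h-3i)(2h-3i-1)(2h-3i-2)\,n_i.$$
For $0\leq i<q-1$ we have $(2h-3i-2)/(i+1)=q/(i+1)-3\equiv-3\pmod p$. Therefore
$$4(i+\tfrac34)(i+\tfrac54)\,n_{i+1}\equiv-27(i+\tfrac13)(i+\tfrac23)\,n_i\pmod p.$$
So, with $\vartheta=w\,d/dw$, the polynomial $P$ is annihilated modulo $p$ by
$$(\vartheta-\tfrac14)(\vartheta+\tfrac14)-w(\vartheta+\tfrac13)(\vartheta+\tfrac23).$$
By (A), the complex solutions of this operator form a system $\mathcal E$ with parameters $(\frac14,\frac34;\frac13,\frac23)$ in the coordinate $w$.

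Write $\bar\chi=\omega^{b(q-1)/e}$ with $0\leq b<e$. Then $\bar\varphi=P\cdot R^{b(q-1)/e}$, and the second factor has logarithmic derivative $-\frac beR'/R$. So $\bar\varphi$ has a type $L$ whose solutions form the irreducible system $U=\mathcal E\otimes\mathcal K$, where $\mathcal K$ is spanned by $R^{-b/e}$.

\emph{Nontriviality.} By Hasse's bound, $\bar\varphi$ takes $O(\sqrt q)$ values. A nonconstant rational function of bounded degree takes $\gg q$ values. So if $\bar\varphi$ were trivial, it would be constant outside a bounded set. But every integer $a$ with $1\leq a\leq\sqrt p$ is the trace of an elliptic curve over $\F_q$ \cite[Theorem 4.1]{W}, and each $j$ accounts for at most six traces. So $\bar\varphi^{\,2e}$ takes $\gg\sqrt p$ values outside any bounded set. Thus $\bar\varphi$ is nontrivial.

Now apply Lemma \ref{lem_type} to \eqref{modp}, extend scalars to $\C$, and pass to solutions. Since $U$ is irreducible of rank $2$, it is a constituent of some $T^*V_I$. So Proposition \ref{prop_mono} applies over $\C$. The resulting equation $T=T_0^{\pm d}$ holds in $\mathbf k(w)$, and hence in $\F_q(w)$ for infinitely many $q$ in the sequence. This completes the proof.
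\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm_main}(b), the triple is admissible for every large $p$. Since $d=\deg T<p$, we have $n=2d$. Taking $p\equiv1\pmod n$ gives $d=1$. Now let $N$ be the common denominator of the parameters, and take $p\equiv-1\pmod{12N}$. Only row 1 is available. The denominator of $\sigma$ divides $\gcd(12N,p-1)=2$. Finally, $T\equiv(1-1728/j)^{\pm1}$ modulo infinitely many primes, so equality holds in $\Q(j)$.
\end{proof}

\section{Concluding Remarks}\label{sec_rem}

\subsection{The Cases $p=2,3$ and $j=0,1728$}
Every elliptic curve over $\F_q$ has a model \eqref{W} with at most two nonzero $a_i$, after a quadratic twist if $p=2$ (see \cite[App.~A]{Si}). For such a model, the sum in Theorem \ref{thm_all} runs over at most two indices tied by one congruence. It therefore has $O(q)$ terms, as \eqref{McC} does. For $p>3$ and $j=0,1728$ it reduces to the classical evaluation by Jacobi sums. For ordinary curves in characteristic $2$ and $3$, the trace is known to be a Kloosterman sum up to sign \cite{LW,KL}. Kloosterman sheaves are wildly ramified, which is the obstruction used in the proof of Theorem \ref{thm_23}.

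\subsection{Limits of the Classification}
Our proof gives no explicit value of $q_0(D)$. For $p>3$ we assumed that the twisting factor has the form $\phi(c_6)\chi(R(j))$, as it does in the formulas of Fuselier, Lennon and McCarthy. We have not proved Theorem \ref{thm_main}(b) for the arbitrary roots of unity allowed in Theorem \ref{thm_23}. Nor have we classified the formulas that hold only for special families, such as curves with level structure.

\end{document}
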